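# All Efetov–Wegner terms in all ten symmetry classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg found all Efetov–Wegner terms produced by diagonalizing a Hermitian supermatrix, for integrands of the form (invariant function) × (plane wave). We find them for all ten symmetry classes, in every dimension, for every Wick angle in $(0,\pi)$, and for arbitrary Schwartz integrands. There is one term for each orbit stratum of super-codimension $0,-2,-4,\dots$, and its coefficient is universal. We deduce closed determinantal formulas for square complex supermatrices and for the orthosymplectic Lie superalgebras. Kieburg's formula is a special case.

## 1. Introduction

Passing to eigenvalues and angles in a Berezin integral produces, besides the Jacobian, extra contributions called Efetov–Wegner terms. The best previous results known to me are the following.

- Kieburg [1, §5] gave all terms for $\int\Phi(\rho)e^{-i\,\mathrm{Str}\,\kappa\rho}d[\rho]$, with $\rho$ Hermitian and $\Phi$ invariant. He left other supermatrices open, naming complex ones, and guessed that knowledge of the group integrals would be crucial. The later paper [2] still lists Hermitian supermatrices as the only explicitly solved matrix case.
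- For square complex supermatrices, Guhr and Wettig [3] computed the regular orbital integral and one boundary term for the heat kernel, noting that further terms can arise. Guhr and Kohler [4] computed the regular orbital integral for $\mathfrak{osp}$. Cauchy-type theorems for fully invariant integrands are in [5].
- General change-of-variable theorems are due to Rothstein [6] and Bundschuh [7]. I have not seen [7]; according to [1], these theorems had been evaluated only in low dimensions. For the curved unitary σ-model, Zirnbauer [8, §II C] records that the boundary terms are known and arise by setting boson–fermion pairs of radial coordinates to zero. Alldridge and Palzer [9] give all terms for super-hyperbolic space, which has rank one.

This paper proves the following.

1. **Theorem 1** is a complete diagonalization formula for flat symmetric superspaces of any rank. It needs no invariance of the integrand and no knowledge of group integrals.
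2. **Corollary 5** makes it explicit in the ten classes, including $\beta=1,4$. Two kinds of terms occur that have no Hermitian analogue: terms from unbalanced zero blocks and, for rectangular matrices, terms with transversal derivatives.
3. **Theorem 6** gives the supermatrix Bessel function with all Efetov–Wegner terms in closed form for Hermitian, square complex and orthosymplectic supermatrices.

In the classes not covered by Theorem 6, the angular integrals are left unevaluated.

The proofs use Riesz's analytic regularization and the sectors of Hepp and Speer [10]. Lemma 2 is a form of the supervector formulas in [5, 9].

## 2. The main theorem

### Conventions

We use cs supermanifolds: functions are complex valued, and only the even directions carry a real form. For supergroups, quotients and Berezin densities in this setting, see [9]. A function is Schwartz if all its Grassmann components are.

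A *Euclidean superspace* is a complex superspace $V$ with a real form $V_{\mathbb R}$ of its even part and a nondegenerate even supersymmetric form $B$, such that $\operatorname{Re}B$ is positive definite on $V_{\mathbb R}$. Put $Q(v)=B(v,v)$. We always normalize the flat measure by
$$\int_V e^{-\pi Q}\,Dv=1 .$$
This normalization is multiplicative for orthogonal sums. Powers of $Q$ use the principal branch. The Laplacian is fixed by $\Delta e^{B(a,v)}=Q(a)e^{B(a,v)}$. Define
$$E_V[g]=\begin{cases}\dfrac1{d!}\Big(\dfrac{\Delta}{4\pi}\Big)^d g\,(0)&\text{if }\operatorname{sdim}V=-2d,\quad d=0,1,2,\dots,\\[2mm]0&\text{otherwise.}\end{cases}$$

### Hypotheses

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the eigenspace decomposition of a finite-dimensional complex Lie superalgebra under an involution $\theta$. Let $B$ be a nondegenerate even supersymmetric form invariant under $\mathfrak g$ and $\theta$.

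**(H1)** The even part of $\mathfrak g$ has a $\theta$-stable compact real form $\mathfrak k_{\mathbb R}\oplus\mathfrak p_c$, and the action of $\mathfrak k_{\mathbb R}$ on $\mathfrak g$ integrates to a compact connected group $K_0$. The integration domain $\mathfrak p_{\mathbb R}$ is a *Wick rotation* of $\mathfrak p_c$: split the compact form into $\theta$-stable ideals and multiply each part of $\mathfrak p_c$ by a phase. The form $\operatorname{Re}B$ is positive definite on $\mathfrak p_{\mathbb R}$.

**(H2)** A maximal abelian subspace $\mathfrak a\subset\mathfrak p_{\mathbb R}$ acts diagonalizably on $\mathfrak g$, and its centralizer in $\mathfrak p$ is $\mathfrak a_{\mathbb C}$.

The roots $\alpha$ are complex-valued linear forms on $\mathfrak a$. Write $m^0_\alpha|m^1_\alpha$ for the dimension of the root space, and $m_\alpha=m_\alpha^0-m_\alpha^1$. The notation $\alpha>0$ selects one root from each pair $\pm\alpha$.

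A *flat* is an intersection of real kernels $\{H\in\mathfrak a:\alpha(H)=0\}$. The space $\mathfrak a$ itself counts as a flat.

**(H3)** For each flat $L$, the $B$-orthogonal projection $\mathrm{pr}_L$ onto $L_{\mathbb C}$ maps $\mathfrak a$ into $L$.

Hypothesis (H3) is automatic if $B$ is real on $\mathfrak a$. Section 4 shows that the matrix classes satisfy all three hypotheses.

Let $K$ be the supergroup $(K_0,\mathfrak k)$, and let $W=N_{K_0}(\mathfrak a)/Z_{K_0}(\mathfrak a)$. As a $K_0$-module, $\mathfrak p_{\mathbb R}$ is an ordinary isotropy representation. We use two classical facts about such representations [11, Ch. VII]:

- every $K_0$-orbit meets $\mathfrak a$ in exactly one $W$-orbit;
- the stabilizer of $H\in\mathfrak a$ in $K_0$ fixes pointwise the intersection of the even root hyperplanes through $H$.

### Data attached to a flat

Let $L^\circ$ be $L$ with all smaller flats removed. Let $K_L$ and $W_L$ be the pointwise stabilizers of $L$. By the second fact, they are also the stabilizers of each $H\in L^\circ$.

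The root decomposition gives orthogonal sums of $K_L$-modules
$$\mathfrak k=\mathfrak k^L\oplus\mathfrak n_L,\qquad \mathfrak p=\mathfrak p^L\oplus\mathfrak q_L,\qquad \mathfrak p^L=L_{\mathbb C}\oplus V_L ,$$
where the superscript $L$ denotes the centralizer. The spaces $L_{\mathbb C}$, $V_L$ and $\mathfrak q_L$ are Euclidean. Put
$$M_L=\operatorname{sdim}V_L=\operatorname{codim}_{\mathfrak a}L+\sum_{\alpha>0,\ \alpha|_L=0}m_\alpha .$$
This is the super-codimension of the stratum $K\cdot L^\circ$ in $\mathfrak p$.

For $Y\in\mathfrak p^L$ near $L^\circ$, let $J_L(Y)$ be the absolute Berezinian of the map $\mathfrak n_L\to\mathfrak q_L$, $Z\mapsto[Z,Y]$. That is, $J_L$ is the Berezinian times the sign of the determinant of the even block. Fix the measure on $\mathfrak n_L$ by requiring
$$J_L(H)=\prod_{\alpha>0,\ \alpha|_L\ne0}|\alpha(H)|^{m^0_\alpha}\,\alpha(H)^{-m^1_\alpha}\qquad(H\in L^\circ).\tag{1}$$

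The group $K_L$ preserves $B$ on $\mathfrak q_L\cong\mathfrak n_L$, so it preserves both measures. Hence $J_L$ is $K_L$-invariant, and the measure on $\mathfrak n_L$ extends to an invariant density $Dk$ on the compact supermanifold $K/K_L$. The product $J_L(H)Dk$ is the volume element induced by $B$ on the orbit $K\cdot H$.

For a flat $F$, put $Q_F(X)=Q(X-\mathrm{pr}_FX)$. Given $L$, take one complex variable $s_F$ for each flat $F\subsetneq L$, and write
$$\mathbf Q^s=\prod_{F\subsetneq L}Q_F^{\,s_F}.$$
The symbol $\mathrm{CT}$ means: continue meromorphically from $\operatorname{Re}s_F\gg0$, then take the constant Laurent coefficient at $s_F=0$ in one variable after another, larger flats first. Define
$$T_L(f)=\mathrm{CT}\int_{K/K_L}\int_{L^\circ}E_{V_L}\Big[v\mapsto (J_L\mathbf Q^s)(H+v)\,f\big(k(H+v)\big)\Big]\,dH\,Dk .$$

**Theorem 1.** *Assume (H1)–(H3). Each $T_L$ is a well-defined tempered distribution, and for every Schwartz function $f$ on $\mathfrak p$,*
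$$\int_{\mathfrak p}f\,DX=\sum_{L:\ M_L\in\{0,-2,-4,\dots\}}\frac{|W_L|}{|W|}\;T_L(f).\tag{2}$$

The term $L=\mathfrak a$ is the naive polar integral. The others are the Efetov–Wegner terms. When $M_L=0$ there are no derivatives:
$$T_L(f)=\mathrm{CT}\int_{L^\circ}\mathbf Q^s(H)\,J_L(H)\int_{K/K_L}f(kH)\,Dk\,dH.\tag{3}$$
If the integrand of the $H$-integral at $s=0$ is integrable against all polynomials, then (3) is the ordinary integral. This follows by dominated convergence, letting the $s_F$ decrease to $0$ in turn.

## 3. Proof of Theorem 1

The first lemma computes what analytic regularization loses at a point.

**Lemma 2.** *Let $V$ be Euclidean with $V_{\mathbb R}\neq0$, and let $g$ be Schwartz. Then $\int_VQ^tg$, defined for $\operatorname{Re}t\gg0$, continues meromorphically to $\operatorname{Re}t>-1$, continuously in $g$. It is regular at $t=0$, with value*
$$\int_Vg-E_V[g].$$

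*Proof.* Let $M=\operatorname{sdim}V$. By Wick's formula, $E_V[g]=\int g_{-M}e^{-\pi Q}$, where $g_{-M}$ is the Taylor component of $g$ of total degree $-M$.

Write $g=Pe^{-\pi Q}+g'$, with $P$ a polynomial and $g'$ vanishing to high order at $0$. The integral $\int Q^tg'$ converges for $\operatorname{Re}t>-1$, and $E_V[g']=0$. So it suffices to treat $g=Pe^{-\pi Q}$ with $P$ homogeneous.

Put $\mu=(M+\deg P)/2$ and $c=\int g$. Scaling gives $\int Pe^{-\pi\tau Q}=c\tau^{-\mu}$. For an integer $N>\operatorname{Re}t\gg0$, insert
$$(\pi Q)^t=\frac1{\Gamma(N-t)}\int_0^\infty\tau^{N-t-1}(-\partial_\tau)^Ne^{-\pi\tau Q}\,d\tau .$$
Fubini's theorem applies to each Grassmann component, because $\operatorname{Re}t$ is large and $\operatorname{Re}Q\asymp|Q|$ on $V_{\mathbb R}$. We obtain
$$\int(\pi Q)^tg=\frac{c}{\Gamma(N-t)}\int_0^\infty\tau^{N-t-1}(-\partial_\tau)^N(1+\tau)^{-\mu}d\tau=c\,\frac{\Gamma(\mu+t)}{\Gamma(\mu)}.$$

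If $\mu\notin\{0,-1,\dots\}$, the value at $t=0$ is $c$, and $g_{-M}=0$.

If $\mu=-j$, the function vanishes identically. In this case $g_{-M}=P(-\pi Q)^j/j!$, so $E_V[g]=\partial_\tau^j(c\tau^j)/j!=c$. The formula holds in both cases. ∎

The next lemma shows that the regularized terms lose nothing. For a Schwartz function $\phi$ on $\mathfrak p^L$, put
$$Z(\phi;s)=\int_{L^\circ}E_{V_L}\big[v\mapsto(J_L\mathbf Q^s\phi)(H+v)\big]\,dH,\qquad R_L(\phi)=\mathrm{CT}\,Z(\phi;s).$$

**Lemma 3.**

*(a) $Z$ converges for $\operatorname{Re}s_F\gg0$ and continues meromorphically. The functional $R_L$ is a $K_L$-invariant tempered distribution supported on $L$.*

*(b) Let $F\subsetneq L$. Suppose $\phi$ has compact support meeting only flats that contain $F$. Then $R_L(Q_F^t\phi)$, defined for $\operatorname{Re}t\gg0$, continues meromorphically, and its constant term at $t=0$ is $R_L(\phi)$.*

*(c) $R_L$ does not depend on the order chosen among flats of equal dimension.*

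*Proof.* (a) We have $Q_F(H+v)=Q_F(H)+Q(v)$. Also, $J_L$ is a rational function times a sign that is locally constant on $L^\circ$. So the integrand is a finite sum of terms
$$\pm P(H,s)\prod_{\alpha|_L\neq0}\alpha(H)^{-N}\prod_{F\subsetneq L}Q_F(H)^{s_F-N}\,\phi'(H),$$
where $P$ is a polynomial and $\phi'$ is a derivative of $\phi$.

Subdivide $L$ into simplicial cones on each of which every $\operatorname{Re}\alpha$ and every $\operatorname{Im}\alpha$ has a constant weak sign. On such a cone write $H=\sum\lambda_je_j$ with $\lambda_j\geq0$. No cancellation occurs in $\alpha(H)$, so
$$|\alpha(H)|\asymp\sum_{\alpha(e_j)\ne0}\lambda_j,\qquad \operatorname{dist}(H,F)\asymp\sum_{e_j\notin F}\lambda_j .$$
The second estimate follows from the first because $F$ is cut out by roots.

Split the cone according to the order of the $\lambda_j$, and relabel so that $\lambda_1\ge\lambda_2\ge\cdots$. Put $\lambda_j=u_1\cdots u_j$, with $u_1\ge0$ and $u_j\in[0,1]$ for $j>1$. By the two estimates:

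- $\alpha(H)$ is $u_1\cdots u_j$ times a polynomial without zeros on the closed cube, where $e_j$ is the first generator with $\alpha(e_j)\neq0$;
- $Q_F(H)$ is $(u_1\cdots u_j)^2$ times a polynomial with positive real part on the closed cube, where $e_j$ is the first generator outside $F$.

Hence $Z$ is a finite sum of integrals
$$\int\prod_ju_j^{\ell_j(s)+n_j}\,g(u,s)\,du,\qquad \ell_j(s)=2\sum_{F\ni e_1,\dots,e_{j-1}}s_F .$$
Here $n_j\in\mathbb Z$, and $g$ is smooth in $u$, rapidly decreasing in $u_1$, and entire in $s$. If the sum defining $\ell_j$ is empty, then $u_j$ divides no $Q_F$ and no $\alpha$, so $n_j\geq0$.

Integration by parts in the $u_j$ continues these integrals meromorphically, with poles only on $\ell_j(s)+n_j\in\{-1,-2,\dots\}$. On the region $\operatorname{Re}s_F>-1$, it uses a bounded number of derivatives of $\phi$.

Near $s=0$, therefore, $Z$ is a holomorphic function divided by a fixed product of linear forms. Its iterated constant term is a finite linear combination of Taylor coefficients of the numerator. So $R_L$ is tempered. Its invariance and support properties hold for $Z$ when $\operatorname{Re}s$ is large, and persist under continuation.

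(b) A pole involving $\ell_j$ occurs only if the support of $g$ meets $u_j=0$. That face maps into every flat appearing in $\ell_j$. So the variables of flats not containing $F$ occur in no denominator, and may be set to zero at the outset.

Among the remaining variables, $s_F$ comes last. Let $G(s_F)$ be the result of taking constant terms in all the others. It is meromorphic, it is holomorphic for large $\operatorname{Re}s_F$, and $R_L(\phi)$ is its constant term at $0$.

For large $\operatorname{Re}t$, the function $Q_F^t\phi$ has all the derivatives needed in (a). Replacing $\phi$ by it shifts $s_F$ to $s_F+t$. Thus $R_L(Q_F^t\phi)=G(t)$.

(c) We use the fact that a distribution of order $N$ annihilates every compactly supported $C^N$ function whose derivatives up to order $N$ vanish on its support [12, Thm. 2.3.3].

The difference of two versions of $R_L$ vanishes near $L^\circ$. By descending induction on $\dim F$, near a point of $F^\circ$ it is supported on $F$. It therefore annihilates $Q_F^t\phi$ for large $\operatorname{Re}t$, and by (b) it annihilates $\phi$. ∎

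By (a), $k\mapsto R_L\big(f(k\,\cdot)|_{\mathfrak p^L}\big)$ is a smooth function on $K/K_L$. Its integral is $T_L(f)$, so $T_L$ is a tempered distribution.

**Lemma 4.** *Let $H_0\in F^\circ$, and let $\mathcal B$ be a small ball about $H_0$ in $\mathfrak p^F$, taken with respect to $\operatorname{Re}B$. Then $[k,Y]\mapsto kY$ identifies $K\times_{K_F}\mathcal B$ with an invariant open set $U\subset\mathfrak p$. For $f$ compactly supported in $U$,*
$$\int_{\mathfrak p}f\,DX=\int_{K/K_F}\int_{\mathcal B}J_F(Y)f(kY)\,DY\,Dk .$$

*Proof.* On underlying manifolds, this is the tubular neighbourhood of the compact orbit $K_0H_0$. At $[1,Y]$ the differential is
$$\mathfrak n_F\oplus\mathfrak p^F\to\mathfrak q_F\oplus\mathfrak p^F,\qquad (Z,Y')\mapsto([Z,Y],Y').$$
It is invertible for $Y$ near $H_0$, with absolute Berezinian $J_F(Y)$. Equivariance and the inverse function theorem give the isomorphism and its Jacobian everywhere. Berezin's change of variables has no boundary terms for compactly supported integrands. ∎

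**Proof of (2).** Let $\mathcal D(f)$ be the left side minus the right side. This is a tempered distribution, so it suffices to show that it vanishes near every orbit $K_0H_0$. Let $H_0\in F^\circ$. We use descending induction on $\dim F$.

Choose $\mathcal B$ as in Lemma 4, so small that it meets only flats containing $F$, and that its translates $w\mathcal B$ about distinct points $wH_0$ are disjoint. Since $K_0H_0\cap\mathfrak a=WH_0$, there is a smaller invariant neighbourhood $U'\subset U$ of the orbit that meets $\mathfrak a$ only inside these translates. Let $f$ be compactly supported in $U'$.

Each $T_L(f)$ splits into contributions from the points $wH_0$. Such a contribution vanishes unless $L\supseteq wF$. If $L=wF$, no regularization is needed, and conjugating by $w$ shows that the contribution equals
$$A(f)=\int_{K/K_F}\int_{F\cap\mathcal B}E_{V_F}\big[v\mapsto J_F(H+v)f(k(H+v))\big]\,dH\,Dk .$$
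There are $|W|/|W_F|$ points $wH_0$. Hence
$$\mathcal D(f)=\int f-A(f)-T'(f),\tag{4}$$
where $T'$ is the weighted sum of the contributions with $L\supsetneq wF$. If $F=\mathfrak a$, then $T'=0$, and $\mathcal D(f)=0$ by Lemma 4.

Now let $F\ne\mathfrak a$. The $K_F$-invariant function $Q_F$ on $\mathcal B$ extends to a $K$-invariant function $q$ on $U$. It equals $Q_{wF}$ on $w\mathcal B$.

A point of $U'$ where the body of $q$ is nonzero is conjugate to a point of $\mathfrak a\cap w\mathcal B$ outside $wF$. That point lies in $L^\circ$ for some $L\supsetneq wF$, so $\mathcal D$ vanishes near it by induction. Thus $\mathcal D|_{U'}$ is supported on the zero set of $q$.

For $\operatorname{Re}t\gg0$, the function $q^tf$ vanishes to high order on that set. So $\mathcal D(q^tf)=0$ and $A(q^tf)=0$, and (4) gives
$$\int q^tf=T'(q^tf).$$
Continue both sides in $t$ and take constant terms at $t=0$.

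On the left, use Lemma 4 and then Lemma 2 on $V_F$, with $k$ and $H$ as parameters. The constant term is $\int f-A(f)$.

On the right, $q(kY)=Q_{wF}(Y)$ for $Y\in\mathfrak p^L\cap w\mathcal B$. By Lemma 3(b), the constant term is $T'(f)$.

By (4), $\mathcal D(f)=0$. ∎

## 4. The ten classes

The matrix spaces are the tangent spaces of Zirnbauer's symmetric superspaces [13]. Two names in one row below differ by exchanging bosons and fermions.

There are $m$ bosonic radial coordinates $x_j$ and $n$ fermionic ones $\eta_l=e^{i\psi}y_l$, with $x_j,y_l$ real and $0<\psi<\pi$. Take $B$ to be $e^{i(\pi/2-\psi)}$ times a positive multiple of the supertrace form. The coefficients of $x_j^2$ and $y_l^2$ in $Q$ then have phases $e^{\pm i(\pi/2-\psi)}$, so (H1) holds.

The roots are among $x_j\pm x_{j'}$, $\eta_l\pm\eta_{l'}$, $x_j\pm\eta_l$, and multiples of $x_j$ or $\eta_l$. A generic diagonal element commutes only with diagonal elements of $\mathfrak p$, which gives (H2).

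A root $x_j\pm\eta_l$ vanishes only when $x_j=y_l=0$. Every flat is therefore the sum of an $x$-part and a $y$-part, which gives (H3).

Consider a coordinate flat on which $a$ of the $x_j$ and $b$ of the $y_l$ vanish. Its space $V_L$ is the *zero block*: the matrix space of the same class with $(m,n)$ replaced by $(a,b)$. In the remaining variables, with $\mathrm{Van}$ the Vandermonde product, (1) reads up to a constant phase
$$J_L=\frac{|\mathrm{Van}(x^r)|^{\beta}\,|\mathrm{Van}(y^r)|^{4/\beta}}{\prod_{j,l}(x_j^r-\eta_l^r)^2}\prod_j|x_j|^{\lambda}\prod_l|y_l|^{\mu}.$$

In the table, $\delta\in\{0,1\}$, $\nu_1,\nu_2\geq0$ and $\nu=\nu_1-\nu_2$. In the last row $\nu_2$ is even. We take identity components of the groups, and $S^2$ is the supersymmetric square of the defining module.

| Class | $K$; $\mathfrak p$ | $r,\beta$ | $N$ | $M_L$ | $\lambda$ | $\mu$ |
|---|---|---|---|---|---|---|
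| A | $U(m\vert n)$; adjoint | $1,2$ | $a-b$ | $N^2$ | $2N$ | $-2N$ |
| AI, AII | $OSp(m\vert2n)$; $S^2$ | $1,1$ | $a-2b$ | $\frac12N(N+1)$ | $N$ | $-2N$ |
| BD, C | $OSp(2m+\delta\vert2n)$; adjoint | $2,2$ | $2a-2b+\delta$ | $\frac12N(N-1)$ | $2N$ | $2-2N$ |
| CI, DIII | $U(m\vert2n+\delta)$; $S^2\oplus (S^2)^*$ | $2,1$ | $a-2b-\delta$ | $N(N+1)$ | $2N+1$ | $1-4N$ |
| AIII | $U(m+\nu_1\vert n+\nu_2)\times U(m\vert n)$; rectangular | $2,2$ | $a-b$ | $2N(N+\nu)$ | $1+2\nu+4N$ | $1-2\nu-4N$ |
| BDI, CII | $OSp(m+\nu_1\vert2n+\nu_2)\times OSp(m\vert2n)$; rectangular | $2,1$ | $a-2b$ | $N(N+\nu)$ | $\nu+2N$ | $3-2\nu-4N$ |

The column $M_L$ is the superdimension of the relevant tensor product, symmetric square or exterior square. A general flat also has groups of nonzero coordinates that coincide up to sign. Each such group adds a nonzero purely even summand to $V_L$, and so increases $M_L$.

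**Corollary 5.** *In the first four rows, and in the last two when $|\nu|\le1$, formula (2) consists exactly of the derivative-free terms (3) for the coordinate flats with*

- *$a=b$ in classes A, BD, C;*
- *$a-2b\in\{0,-1\}$ in classes AI, AII;*
- *$a-2b-\delta\in\{0,-1\}$ in classes CI, DIII;*
- *$N\in\{0,-\nu\}$ in classes AIII, BDI, CII.*

*Proof.* In these cases the superdimension of a zero block is never negative. So a flat with further coincidences has $M_L>0$. The list gives the zeros of the column $M_L$.

Each listed subspace is indeed a flat. If $a,b\geq1$, it is cut out by the roots $x_j-\eta_l$. If exactly one of $a,b$ is positive, superdimension zero forces the block to have odd directions, and the corresponding roots $x_j$ or $\eta_l$ cut it out. ∎

For $|\nu|\geq2$, derivative terms can occur. For example, class AIII with $\nu=2$ and $(a,b)=(0,1)$ has $M_L=-2$, which gives one transversal Laplacian.

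**Example.** Take class AI with $m=n=1$, $\psi=\pi/2$ and $Q=x^2+2y^2$. The origin is an unbalanced zero block, with $N=-1$. For invariant $\Phi$, direct integration over the two Grassmann variables, followed by Stokes' theorem, gives
$$\int\Phi\,DX=-\frac{\sqrt2}{4\pi}\int\frac{(2\partial_x-i\partial_y)\Phi}{x-iy}\,dx\,dy=\Phi(0)-\frac{\sqrt2}{4\pi}\lim_{\epsilon\to0}\int_{Q>\epsilon}\frac{\Phi\,dx\,dy}{(x-iy)^2}.$$
This agrees with (2). The last integral does not converge absolutely when $\Phi(0)\neq0$, so some regularization in Theorem 1 is unavoidable.

## 5. Closed forms

Write $z=(x,\eta)$. Put $\sigma_j=1$ for $j\le m$ and $\sigma_j=-1$ for $j>m$. Scale $B$ so that $Q(z)=\sum c_jz_j^2$, with $c_j=\sigma_je^{i(\pi/2-\psi)}$. Normalize $dz_j$ by $\int e^{-\pi c_jz_j^2}dz_j=1$. We treat four families.

| Family | $r$ | $\gamma_j$ for $j\le m$ | $\gamma_j$ for $j>m$ |
|---|---|---|---|
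| Hermitian | 1 | 0 | 0 |
| square complex (AIII, $\nu_1=\nu_2=0$) | 2 | 1 | 1 |
| $\mathfrak{osp}(2m\vert2n)$ | 2 | 0 | 2 |
| $\mathfrak{osp}(2m+1\vert2n)$ | 2 | 2 | 0 |

Let $\kappa\in\mathfrak a_{\mathbb C}$ be regular, with $B(\kappa,\cdot)$ real on $\mathfrak a$. Put $\xi_j=2\pi c_j\kappa_jz_j$. In the Hermitian case let $h_j=e^{-i\xi_j}$. Otherwise let
$$h_j=\cos \xi_j,\qquad h_j=\pi(c_jz_j^2)^{1/2}\,\mathrm J_0(\xi_j),\qquad h_j=\frac{z_j}{\kappa_j}\sin \xi_j$$
for $\gamma_j=0,1,2$ respectively, where $\mathrm J_0$ is the Bessel function. For $r=2$, the function $2h_j$ is the Fourier transform of the sphere through $z_j$ in dimension $\gamma_j+1$.

Call $S\subset\{1,\dots,m+n\}$ *balanced* if $\sum_{j\in S}\sigma_j=0$. On the flat $L_S=\{z:z_j=0\text{ for }j\in S\}$, put
$$G_S(\kappa,z)=\prod_{\substack{j<l\\ \{j,l\}\not\subset S}}\left(\frac{(iz_j)^r-(iz_l)^r}{\kappa_j^r-\kappa_l^r}\right)^{\sigma_j\sigma_l}\prod_{j\notin S}h_j .$$

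**Theorem 6.** *Let $\Phi$ be a $K$-invariant Schwartz function. For $\mathfrak{osp}(2m|2n)$, assume also invariance under $O(2m)$. Then*
$$\int_{\mathfrak p}\Phi(X)e^{-2\pi iB(\kappa,X)}DX=\sum_{S\ \mathrm{balanced}}\int_{L_S}\Phi(z)\,G_S(\kappa,z)\prod_{j\notin S}dz_j,\tag{5}$$
*and all integrals converge absolutely. For $m\ge n$, the right side equals*
$$\frac1{C(\kappa)}\int\Phi(z)\det\left[\frac{\delta(z_j)\delta(z_l)}{\kappa_j^r-\kappa_l^r}+\frac{h_jh_l}{(iz_j)^r-(iz_l)^r}\ \middle|\ (iz_j)^{rp}h_j\right]dz.\tag{6}$$
*The rows are $j\le m$, and the columns are $l>m$ and $0\le p<m-n$. The Dirac measures have unit mass, and*
$$C(\kappa)=\det\big[(\kappa_j^r-\kappa_l^r)^{-1}\ \big|\ \kappa_j^{rp}\big].$$

For $r=1$, (6) is the main formula of [1] in our normalization. The square complex case answers the question left open there.

### Notation and two identities

Put
$$D(\kappa)=\prod_{j<l}(\kappa_j^r-\kappa_l^r)^{\sigma_j\sigma_l}=D_0/D_1,$$
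where $D_0$ collects the factors with $\sigma_j=\sigma_l$ and $D_1$ the others. The Cauchy–Vandermonde identity [1, §2] states that $D=\pm C$; for $m<n$, exchange the two sets of variables. So $D$ is a signed sum of products of factors $(\kappa_j^r-\kappa_l^r)^{-1}$ over disjoint boson–fermion pairs, times a Vandermonde product in the remaining variables.

Let
$$\mathcal L=\sum_jc_j^{-1}\big(\partial_j^2+\gamma_j\kappa_j^{-1}\partial_j\big).$$
Then
$$\mathcal LD=0.\tag{7}$$
Indeed, $\mathcal L$ annihilates the Vandermonde product, since it lowers degree and preserves antisymmetry. For $r=1$ it clearly annihilates each pair factor. For $r=2$ it sends a pair factor to $c_j^{-1}(4-2\gamma_j-2\gamma_l)(\kappa_j^2-\kappa_l^2)^{-2}$, which is zero.

Let $\Gamma=S_m\times S_n$, extended by all sign changes if $r=2$. Then $\Gamma=W$, except for $\mathfrak{osp}(2m|2n)$ with $m\geq1$, where $W$ has index two.

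### The singular orbital integrals

**Proposition 7.** *Let $S$ be balanced. Let $H\in L_S$ have coordinates outside $S$ whose $r$-th powers are nonzero and distinct. Let $\varphi(\kappa)$ be the integral of $e^{-2\pi iB(\kappa,X)}$ over the union of orbits $K\cdot\Gamma H$, with the volume element $J_L\,Dk$. Then*
$$\varphi(\kappa)=\sum_{z\in\Gamma H}G_{S(z)}(\kappa,z),\qquad S(z)=\{j:z_j=0\}.$$

*Proof.* Call the right side $\varphi^*$. In the term belonging to $z$, we write $S$ for $S(z)$, and $\kappa_S$ for the variables indexed by $S$. Put
$$\Omega_S(\kappa)=D_0(\kappa_S)\,D_1(\kappa)/D_1(\kappa_S).$$
This is a polynomial whose degree $d_*$ is the same for all $z$. As functions of $\kappa$,
$$DG_S\propto D(\kappa_S)\prod_{j\notin S}h_j,\qquad D_0G_S\propto\Omega_S\prod_{j\notin S}h_j.\tag{8}$$

*Step 1: a differential equation.* The function $\varphi$ is the restriction of an entire $K$-invariant eigenfunction of $\Delta$ on $\mathfrak p$, with eigenvalue $-4\pi^2Q(H)$. By Lemma 4 and integration by parts, the radial part of $\Delta$ is $J_{\mathfrak a}^{-1}\sum c_j^{-1}\partial_jJ_{\mathfrak a}\partial_j$.

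Locally $J_{\mathfrak a}\propto D^2\prod\kappa_j^{\gamma_j}$. By (7), the radial part is therefore $D^{-1}\mathcal LD$. Apply (7) also to $D(\kappa_S)$ in (8). We conclude that
$$\big(\mathcal L+4\pi^2Q(H)\big)\big(D(\varphi-\varphi^*)\big)=0.\tag{9}$$

*Step 2: the shape of $\varphi$.* Integrating out the odd variables shows that $\varphi$ is the Fourier transform of an ordinary invariant distribution on $\mathfrak p_{\mathbb R}$, supported on $K_0\Gamma H$. This distribution is annihilated by a power of $P-P(H)$ for each invariant polynomial $P$ that is $\Gamma$-invariant on $\mathfrak a$.

We use the classical formulas of Harish-Chandra and Berezin–Karpelevich [14]. They state that the Fourier transform of an ordinary regular orbit, symmetrized over $\Gamma$, is $D_0(\kappa)^{-1}$ times an antisymmetrized product of one-variable kernels $h_j^0$. Here $h_j^0=h_j$, except for the fermionic variables of $\mathfrak{osp}(2m+1|2n)$, where $h_j^0$ is the kernel with $\gamma=2$.

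Consequently, multiplication by $P$ acts on Fourier transforms as $D_0^{-1}\widehat PD_0$. The operator $\widehat P$ is obtained from $P$ by replacing $z_j^r$ with the one-variable derivative or Bessel operator that has eigenvalue $z_j^r$ on $h_j^0$.

So $D_0\varphi$ is a finite sum of generalized joint eigenfunctions of these commuting operators, with eigenvalues $(z_j^r)$ for $z\in\Gamma H$. They are entire, and even in each variable when $r=2$. Each is thus a linear combination of products $\prod g_j(\kappa_j)$, where

- $g_j$ is a polynomial in $\kappa_j^r$ if $z_j=0$;
- $g_j$ is a $z_j$-derivative, of any order, of $h_j^0$ if $z_j\neq0$.

The span of these derivatives contains $h_j$, and it is stable under multiplication by $\kappa_j^r$ because of the differential equation of $h_j^0$ in $z_j$. By (8), $D_0\varphi^*$ therefore has the same shape.

Insert Hankel's expansion of $\mathrm J_0$ where it occurs. Along rays in a fixed open orthant, we get an asymptotic expansion that can be differentiated termwise:
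$$D_0(\varphi-\varphi^*)\sim\sum_{z\in\Gamma H}e^{-2\pi iB(\kappa,z)}\prod_{j\notin S}\kappa_j^{-\gamma_j/2}\sum_dP_{z,d}(\kappa).\tag{10}$$
Each $P_{z,d}$ is a homogeneous Laurent polynomial of degree $d$, and $d$ is bounded above. It is a polynomial in the $\kappa_j^r$ with $j\in S$. Since $\varphi-\varphi^*$ is symmetric, $P_{z,d}$ is antisymmetric in the bosonic variables of $S$, and also in the fermionic ones.

If all $P_{z,d}$ vanish, then $\varphi=\varphi^*$. Indeed, successive $z_j$-derivatives of $h_j^0$ have strictly increasing order of growth. So the expansion map is injective in one variable, and hence on tensor products.

*Step 3: the leading terms agree.* Apply stationary phase to $\varphi(\tau\kappa)$ as $\tau\to\infty$. The critical points are the $z\in\Gamma H$. In terms of the tangent vector $X=[Z,z]=\sum X_\alpha$, the quadratic part of $B(\kappa,e^{\operatorname{ad}Z}z)$ is
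$$-\frac12\sum_{\alpha>0,\ \alpha(z)\ne0}\frac{\alpha(\kappa)}{\alpha(z)}\,Q(X_\alpha).$$

After expansion in the odd variables, we have an ordinary oscillatory integral whose amplitude is a polynomial in $\tau$. Its top coefficient at $z$ is the Gaussian integral of the odd Hessian. The leading contribution of $z$ is therefore the full Gaussian integral,
$$e^{-2\pi i\tau B(\kappa,z)}\prod_{\alpha>0,\ \alpha(z)\neq0}\left(\frac{i\alpha(z)}{\tau\alpha(\kappa)}\right)^{m_\alpha/2}.$$

Roots involving two coordinates have $m_\alpha=2\sigma_j\sigma_l$, and they give the first product in $G_S$. For $r=2$, the roots proportional to $z_j$ have total multiplicity $\gamma_j$. They give the stationary phase coefficient of the sphere in dimension $\gamma_j+1$, which is that of $2h_j$.

So $\varphi$ and $\varphi^*$ have the same leading terms. For generic $\kappa$ the phases $B(\kappa,z)$ are distinct. Hence
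$$P_{z,d}=0\qquad\text{for all }d\ge d_*.\tag{11}$$

*Step 4: no lower term is possible.* Suppose $P=P_{z,d}$ is the nonzero coefficient of highest degree for some $z$. Divide (10) by $D_1$ and insert it in (9). The top-degree terms cancel, and the next degree gives
$$\sum_jz_j\partial_j(P/D_1)=0.$$
Here the factors $\kappa_j^{-\gamma_j/2}$ remove the first-order terms of $\mathcal L$ for $j\notin S$.

Thus the rational function $P/D_1$ is invariant under translation along $z$. Each of its polar hyperplanes must therefore contain $z$. The possible poles are $\kappa_j=0$ with $j\notin S$, and the linear factors of $D_1$. Among these, only the factors of $D_1(\kappa_S)$ vanish at $z$.

So $P$ is a polynomial divisible by $D_1(\kappa)/D_1(\kappa_S)$. By antisymmetry, it is also divisible by the coprime polynomial $D_0(\kappa_S)$. Hence $\Omega_S$ divides $P$, and $d\geq d_*$. This contradicts (11). ∎

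### Proof of Theorem 6

Since $S$ is balanced, the factors pairing an index in $S$ with an index outside $S$ cancel in $z$, up to sign. So, as a function of $z$, $G_S$ is proportional to $D(z_{S^c})\prod_{j\notin S}h_j$.

For a boson–fermion pair, $|z_j^r-z_l^r|\asymp(|z_j|+|z_l|)^r$, because $0<\psi<\pi$. Each factor $h_jh_l/(z_j^r-z_l^r)$ is therefore locally integrable in its two variables. The Cauchy–Vandermonde expansion now shows that $\Phi G_S$ is integrable against all polynomials.

Apply Theorem 1 and Corollary 5 to $f=\Phi e^{-2\pi iB(\kappa,\cdot)}$. For $\mathfrak{osp}(2m|2n)$, first average $f$ with its image under a reflection in $O(2m)$; this does not change $\int f$. The contributing flats are the $L_S$ with $S$ balanced.

By Proposition 7, the integrand of (3) at $s=0$, multiplied by $|W_L|/|W|$, is almost everywhere
$$\frac{\Phi(H)}{|\Gamma H|}\sum_{z\in\Gamma H}G_{S(z)}(\kappa,z).$$
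It is integrable against all polynomials, so $\mathrm{CT}$ can be dropped. The group $\Gamma$ permutes the flats $L_S$ and preserves $\Phi$ and the measures. Summing over $S$ gives (5).

For (6), expand the determinant in its Dirac entries. The term supported on $L_S$ is
$$\epsilon_S\,C(\kappa_S)\,C(iz_{S^c})\prod_{j\notin S}h_j,$$
where $\epsilon_S$ is the sign in Laplace's expansion. The same expansion shows that $C(iz)/C(iz_S)\to\epsilon_SC(iz_{S^c})$ as $z_S\to0$ along a generic ray. Since $C=\pm D$, with a sign depending only on the sizes, this term equals $C(\kappa)G_S$. ∎
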